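\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[A priori estimates for a parabolic Monge-Amp\`ere equation]
{A short proof of the a priori estimates for\\ a parabolic Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zhou and Zhu on global $\tilde C^{2,\alpha}$ estimates and existence for the first initial-boundary value problem of the non-concave equation $-u_t+\det D^2u=\psi$. The proof rests on the fact that $\log(u_{\xi\xi}/\det D^2u)$ is a subsolution of the linearized equation. No Legendre transform is needed, one barrier serves for the boundary estimates, and the initial time requires no separate argument.
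\end{abstract}

\maketitle

\section{Introduction}

Parabolic Monge-Amp\`ere equations describe the motion of convex hypersurfaces by their Gauss curvature, and they give a flow approach to the elliptic Monge-Amp\`ere equation. A much studied family is
\begin{equation}\label{general}
-u_t+\rho(\det D^2u)=\psi(x,t)\quad\text{in } Q_T=\Omega\times(0,T],
\end{equation}
where $\Omega\subset\mathbb R^n$ is convex and $\rho$ is increasing. The classical theory covers speeds for which the operator is concave in $D^2u$:
\begin{itemize}
\item[$(i)$] $\rho(s)=s^{1/n}$, treated by Ivochkina and Ladyzhenskaya~\cite{IL};
\item[$(ii)$] $\rho(s)=-1/s$, which occurs in Tso's work on the Gauss curvature flow~\cite{T1};
\item[$(iii)$] $\rho(s)=\log s$, treated by Tso~\cite{T2} and generalized by Xiong and Bao~\cite{XB}.
\end{itemize}

Concavity fails for $\rho(s)=s$ when $n\ge2$. In this case the parabolic counterpart of the Dirichlet problem of Caffarelli, Nirenberg and Spruck~\cite{CNS} is
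\begin{equation}\label{eq}
\left\{\begin{aligned}
-u_t+\det D^2u&=\psi(x,t)&&\text{in }Q_T,\\
u&=\phi&&\text{on }\partial_pQ_T,
\end{aligned}\right.
\end{equation}
where $\partial_pQ_T$ is the parabolic boundary. Zhou and Zhu~\cite{ZZ} solved this problem under the following hypotheses, which go back to~\cite{IL}. The domain $\Omega$ is bounded, smooth and uniformly convex, the functions $\phi,\psi$ are smooth on $\overline Q_T$, and
\begin{itemize}
\item[$(\mathcal P1)$] $\phi_t+\psi\ge c_0>0$ on $S_T:=\partial\Omega\times[0,T]$;
\item[$(\mathcal P2)$] $\phi(\cdot,0)$ is uniformly convex;
\item[$(\mathcal P3)$] $\psi(\cdot,t)$ is concave for every $t$.
\end{itemize}

\begin{defn}
A function $w$ belongs to $\tilde C^k(\overline Q_T)$ if its derivatives $D_x^\mu D_t^jw$ with $|\mu|+2j\le k$ are continuous on $\overline Q_T$. Its norm is the largest of their supremum norms. The norm of $\tilde C^{k,\alpha}(\overline Q_T)$ adds the $\alpha$-H\"older seminorms of the derivatives with $|\mu|+2j=k$, for the distance $(|x-y|^2+|t-s|)^{1/2}$. We write $\tilde C^\alpha=\tilde C^{0,\alpha}$.
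\end{defn}

We give a new proof of the two main theorems of~\cite{ZZ}.

\begin{thm}\label{main}
Under the hypotheses above, every solution $u\in\tilde C^4(\overline Q_T)$ of~\eqref{eq} that is convex in $x$ satisfies
$$\|u\|_{\tilde C^{2,\alpha}(\overline Q_T)}\le C.$$
The constants $\alpha\in(0,1)$ and $C$ depend only on $n$, $T$, $\Omega$, $c_0$, $\|\psi\|_{\tilde C^2(\overline Q_T)}$, $\|\phi\|_{\tilde C^4(\overline Q_T)}$ and the uniform convexity of $\phi(\cdot,0)$.
\end{thm}

\begin{thm}\label{exist}
If, in addition, the data satisfy the compatibility conditions of all orders (see Section~\ref{s3}), then~\eqref{eq} has exactly one solution in $C^\infty(\overline Q_T)$ that is convex in $x$.
\end{thm}

\begin{rem}
The proof also shows that $(\mathcal P1)$ and $(\mathcal P3)$ are needed only to keep $\det D^2u$ away from zero; see Proposition~\ref{general-psi}. We do not discuss the Gauss curvature flow, which is treated in the last section of~\cite{ZZ}.
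\end{rem}

To our knowledge the proof in~\cite{ZZ} is the only one in the literature. It obtains the interior estimates from the concave equation satisfied by the Legendre transform of $u$ on a moving domain. It returns to $u$ for a parabolic H\"older estimate at the lateral boundary, and it uses a short-time existence theorem to reach $t=0$. We work throughout with $u$ and its linearized operator $\cL$, in three steps.

\smallskip
{\bf Step 1: The $C^2$ estimate on the boundary.}
A convex defining function of $\Omega$ is a barrier for both $u-\phi$ and its tangential derivatives, as in the elliptic theory. The lower bound for tangential second derivatives, due to~\cite{CNS}, is proved by looking at a single simplex. This is a shortened form of the volume argument in Savin~\cite[Proposition 3.2]{Sav}.

\smallskip
{\bf Step 2: The global $C^2$ estimate.}
We show that
$$\cL\log\frac{u_{\xi\xi}}{\det D^2u}\ge0\quad\text{for every vector }\xi\ne0.$$
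The denominator cancels the term that comes from the lack of concavity. Test functions $\log u_{\xi\xi}$ go back to Pogorelov. The idea of adding a function of the speed to absorb the non-concave term was used on closed K\"ahler manifolds by Phong, Picard and Zhang~\cite{PPZ} and by Picard and Zhang~\cite{PZ}. For $n=2$ our quotient is an entry of $(D^2u)^{-1}$, the matrix estimated in~\cite[Lemma 2.4]{ZZ}.

\smallskip
{\bf Step 3: The global $\tilde C^{2,\alpha}$ estimate.}
Once $u_t$ is H\"older continuous, each $u(\cdot,t)$ solves a concave, uniformly elliptic equation with H\"older right-hand side. Elliptic theory gives regularity in $x$, and interpolation gives regularity in $t$. Andrews~\cite[Section 4]{A} used this device for interior estimates; see also~\cite[Remark 2.8]{ZZ}. We apply it on all of $\overline\Omega\times[0,T]$ at once.

\smallskip
Steps 1 and 2 use only the weak maximum principle. Step 3 quotes two classical theorems, one on linear parabolic equations and one on concave elliptic equations.

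Section~\ref{s2} contains the whole proof of Theorem~\ref{main}, and Theorem~\ref{exist} is deduced in Section~\ref{s3}. Section~\ref{s4} is not needed for either. It shows that the two quotations in Step 3 can be replaced by the linear weak Harnack inequality alone.

\section{The a priori estimate}\label{s2}

Let $u$ be as in Theorem~\ref{main}. The letters $c,C$ denote positive constants that depend only on the quantities listed there, and on $T$ only through an upper bound. Let $(a^{ij})$ be the cofactor matrix of $D^2u$, and put
$$f=\det D^2u=u_t+\psi,\qquad \cL=-\partial_t+a^{ij}\partial_{ij},\qquad \cA=\sum_i a^{ii}.$$
Since $(a^{ij})\ge0$, the weak maximum principle holds: a function $w\in\tilde C^2(\overline Q_T)$ with $\cL w\ge0$ attains its maximum on $\partial_pQ_T$. We have $a^{ij}u_{jk}=f\delta_{ik}$, and differentiation of~\eqref{eq} gives
\begin{equation}\label{lin}
\cL u=nf-u_t,\qquad \cL u_k=\psi_k,\qquad \cL u_t=\psi_t,\qquad \cL f=a^{ij}\psi_{ij}.
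\end{equation}
By uniform convexity, $\Omega$ has a smooth defining function $r$ with $r<0$ in $\Omega$, $r=0$ and $Dr\ne0$ on $\partial\Omega$, and $D^2r\ge I$ on $\overline\Omega$.

\subsection{Step 1: $C^2$ estimates on the boundary}

\begin{lem}\label{det}
We have $|u_t|\le C$, $c\le f\le C$ and $\cA\ge c$ in $\overline Q_T$.
\end{lem}

\begin{proof}
On $S_T$ we have $f=\phi_t+\psi$, and at $t=0$ we have $f=\det D^2\phi$. Hence $c\le f\le C$ and $|u_t|\le C$ on $\partial_pQ_T$. By~\eqref{lin} and $(\mathcal P3)$,
$$\cL f\le0,\qquad \cL\big(\pm u_t-t\sup|\psi_t|\big)\ge0.$$
So $f\ge c$ and $|u_t|\le C$ everywhere, and therefore $f\le C$. Finally, $\cA\ge n(\det a^{ij})^{1/n}=nf^{(n-1)/n}\ge c$.
\end{proof}

\begin{lem}\label{barrier}
Let $w\in\tilde C^2(\overline Q_T)$ and $K\ge0$. If $\cL w\ge-K\cA$, then $w\le\max_{\partial_pQ_T}w+K|r|$. In particular, if $|\cL w|\le K\cA$ and $w=0$ on $\partial_pQ_T$, then $|w|\le K|r|$ in $\overline Q_T$ and $|Dw|\le CK$ on $S_T$.
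\end{lem}

\begin{proof}
Since $\cL r\ge\cA$, the maximum principle applies to $w+Kr$.
\end{proof}

\begin{thm}\label{bdry}
We have $|u|+|Du|\le C$ in $\overline Q_T$ and $|D^2u|\le C$ on $\partial_pQ_T$.
\end{thm}

\begin{proof}
By~\eqref{lin} and Lemma~\ref{det}, $|\cL(u-\phi)|\le C\cA$. Lemma~\ref{barrier} bounds $u$ in $\overline Q_T$ and $Du$ on $S_T$. By convexity, $Du$ is then bounded in $\overline Q_T$.

The Hessian bound is clear at $t=0$, and also when $n=1$. So let $n\ge2$ and fix a point $(0,t)\in S_T$. Choose coordinates in which $\partial\Omega$ is, near $0$, a graph $x_n=\sigma(x')$ over $|x'|\le s_0$, with $\sigma(0)=0$, $D\sigma(0)=0$ and $\sigma\ge c|x'|^2$. Here $s_0\le1$ depends only on $\Omega$, and $e_1$ may be any unit tangent vector.

\smallskip
\emph{(a) Upper bound for $u_{1k}$.}
The vector field
\begin{equation}\label{field}
X=r_ne_1-r_1e_n
\end{equation}
is tangent to $\partial\Omega$ everywhere, so $w=X\cdot D(u-\phi)$ vanishes on $\partial_pQ_T$. By~\eqref{lin},
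$$\cL(X\cdot Du)=X\cdot D\psi+2f\operatorname{div}X+u_k\,a^{ij}\partial_{ij}X^k .$$
Hence $|\cL w|\le C\cA$, and Lemma~\ref{barrier} gives $|Dw(0,t)|\le C$. Since $X(0)=\pm|Dr(0)|e_1$, this means that $|u_{1k}(0,t)|\le C$ for $k=1,\dots,n$.

\smallskip
\emph{(b) Lower bound for $u_{11}$.}
Write $u_{11}(0,t)=s^2$ with $s>0$. We claim that $s\ge c$, and we may assume $s\le s_0$. Put
$$v(x)=u(x,t)-u(0,t)-Du(0,t)\cdot x\ge0,\qquad g(x')=v(x',\sigma(x')).$$
The boundary condition and the gradient bound give $\|g\|_{C^4}\le C$. Also $g(0)=0$, $Dg(0)=0$ and $g_{11}(0)=s^2$. By Taylor's formula,
$$g(se_1)+g(-se_1)\le Cs^4,\qquad g(s^2e_j)\le Cs^4\quad(1<j<n).$$
As $g\ge0$, it follows that $v\le Cs^4$ at the $n$ points of $\partial\Omega$ lying over $se_1,-se_1,s^2e_2,\dots,s^2e_{n-1}$. Let $A$ be the matrix with these points as columns. Then
$$|\det A|=s^{2n-3}\big(\sigma(se_1)+\sigma(-se_1)\big)\ge cs^{2n-1}.$$
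By convexity, $\tilde v(y)=v(Ay)$ satisfies $0\le\tilde v\le Cs^4$ on the standard simplex. Fix a ball in that simplex, with centre $y_0$. For a large controlled constant $C'$, the function $\tilde v-C's^4|y-y_0|^2$ attains its maximum over the ball at an interior point. There $0\le D^2\tilde v\le2C's^4I$, and so
$$cs^{4n-2}\le f\,(\det A)^2=\det D^2\tilde v\le Cs^{4n}.$$
Thus $s\ge c$.

\smallskip
\emph{(c) Upper bound for $u_{nn}$.}
Since $e_1$ was an arbitrary tangent direction, (b) gives $a^{nn}=\det(u_{ij})_{i,j<n}\ge c$ at $(0,t)$. The difference $f-a^{nn}u_{nn}$ is a polynomial in the entries bounded in (a). Hence $u_{nn}(0,t)\le C$.
\end{proof}

\subsection{Step 2: global $C^2$ estimates}

By Lemma~\ref{det}, $D^2u$ is positive definite. If $(u^{ij})$ denotes its inverse, then $a^{ij}=fu^{ij}$.

\begin{lem}\label{key}
For every constant vector $\xi\ne0$ we have $\cL\log(u_{\xi\xi}/f)\ge0$.
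\end{lem}

\begin{proof}
Differentiate $\log f=\log\det D^2u$ twice along $\xi$, and use $f_{\xi\xi}=u_{t\xi\xi}+\psi_{\xi\xi}$. This gives
$$\cL u_{\xi\xi}=\psi_{\xi\xi}-\frac{f_\xi^2}{f}+fu^{ik}u^{jl}u_{ij\xi}u_{kl\xi}.$$
Fix a point. Multiplying $\xi$ by a constant, we may assume that $u_{\xi\xi}=1$ there. Complete $e_1=\xi$ to a basis $e_1,\dots,e_n$ that is orthonormal for the inner product $D^2u$ at this point, and let subscripts denote derivatives along this basis. Contractions with $u^{ij}$ do not depend on the basis. So at the point we have $\cL=-\partial_t+f\sum_i\partial_{ii}$, and
\begin{align*}
\cL\log u_{11}&=\psi_{11}-\frac{f_1^2}{f}+f\sum_{i,j}u_{1ij}^2-f\sum_ju_{11j}^2,\\
\cL\log f&=\sum_i\psi_{ii}-\sum_i\frac{f_i^2}{f},
\end{align*}
the second line by~\eqref{lin}. Subtracting, we obtain
\begin{equation}\label{identity}
\cL\log\frac{u_{11}}{f}=\sum_{i\ge2}\Big(-\psi_{ii}+\frac{f_i^2}{f}+f\sum_ju_{1ij}^2\Big).
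\end{equation}
By $(\mathcal P3)$, every term on the right is nonnegative.
\end{proof}

\begin{thm}\label{c2}
We have $cI\le D^2u\le CI$ in $\overline Q_T$.
\end{thm}

\begin{proof}
For a unit vector $\xi$, Lemma~\ref{key} and Theorem~\ref{bdry} give
$$\frac{u_{\xi\xi}}{f}\le\max_{\partial_pQ_T}\frac{u_{\xi\xi}}{f}\le C.$$
Both bounds now follow from $c\le f\le C$.
\end{proof}

\subsection{Step 3: global $\tilde C^{2,\alpha}$ estimates}

We use the following two classical results, valid in any smooth bounded domain $\Omega$.

\begin{thm}[Krylov--Safonov~\cite{KS}; see~\cite{Gr} and {\cite[Chapter VII]{L}}]\label{KS}
Let $L=-\partial_t+b^{ij}\partial_{ij}$, with continuous coefficients and $K^{-1}I\le(b^{ij})\le KI$. There are $\beta\in(0,1)$ and $C$, depending only on $n,K,\Omega$ and an upper bound for $T$, such that every $w\in\tilde C^2(\overline Q_T)$ satisfies
$$\|w\|_{\tilde C^\beta(\overline Q_T)}\le C\big(\|Lw\|_{L^\infty(Q_T)}+\|w\|_{C^{0,1}(\partial_pQ_T)}\big).$$
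\end{thm}

\begin{thm}[Safonov~\cite{Saf}; see also {\cite[Theorem 1.4]{SS}}]\label{Saf}
Let $\mathcal M$ be a nonempty compact set of symmetric matrices $b$ with $K^{-1}I\le b\le KI$, and let $F(M)=\min_{b\in\mathcal M}\tr(bM)$. For each $\beta\in(0,1)$ there are $\gamma\in(0,\beta]$ and $C$, depending only on $n,K,\beta,\Omega$, such that every $v\in C^3(\overline\Omega)$ satisfies
$$\|v\|_{C^{2,\gamma}(\overline\Omega)}\le C\big(\|v\|_{L^\infty(\Omega)}+\|F(D^2v)\|_{C^\beta(\overline\Omega)}+\|v\|_{C^3(\partial\Omega)}\big).$$
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{c2}, $\cL$ is uniformly parabolic. The function $u_t$ solves $\cL u_t=\psi_t$. It equals $\phi_t$ on $S_T$ and $\det D^2\phi-\psi$ at $t=0$, and it is continuous on $\overline Q_T$. Its Lipschitz norm on $\partial_pQ_T$ is therefore bounded, and Theorem~\ref{KS} gives
\begin{equation}\label{ut}
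\|u_t\|_{\tilde C^\beta(\overline Q_T)}+\|f\|_{\tilde C^\beta(\overline Q_T)}\le C.
\end{equation}

Let $K$ bound the ratios of the eigenvalues of $D^2u$, and take
$$\mathcal M=\{b:\ \det b=1,\ K^{-1}I\le b\le KI\}.$$
For $b\in\mathcal M$, the arithmetic-geometric mean inequality gives $\tr(bD^2u)\ge nf^{1/n}$. Equality holds for $b=f^{1/n}(D^2u)^{-1}\in\mathcal M$. Hence $F(D^2u)=nf^{1/n}$, and Theorem~\ref{Saf} yields
\begin{equation}\label{slice}
\|u(\cdot,t)\|_{C^{2,\gamma}(\overline\Omega)}\le C\quad\text{for all }t\in[0,T].
\end{equation}

Finally, let $w=u(\cdot,t)-u(\cdot,s)$. Then $|w|\le C|t-s|$, and the interpolation inequality for H\"older norms gives
$$\|D^2w\|_{L^\infty}\le C\|w\|_{L^\infty}^{\gamma/(2+\gamma)}\|w\|_{C^{2,\gamma}}^{2/(2+\gamma)}\le C|t-s|^{\gamma/(2+\gamma)}.$$
Together with~\eqref{ut} and~\eqref{slice}, this proves the theorem with $\alpha=2\gamma/(2+\gamma)$.
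\end{proof}

\section{Existence and uniqueness}\label{s3}

The passage from the estimate to existence is standard; compare~\cite[Section 3]{ZZ}. Starting from $u^{(0)}=\phi(\cdot,0)$, the equation determines recursively the coefficients of a formal solution $\sum_k u^{(k)}(x)t^k/k!$. The \emph{compatibility conditions} require that $u^{(k)}=\partial_t^k\phi(\cdot,0)$ on $\partial\Omega$ for all $k$.

We use the linear Schauder theory~\cite[Chapter IV]{LSU} in two forms.
\begin{itemize}
\item[(S1)] Let $L=-\partial_t+b^{ij}\partial_{ij}$ be uniformly parabolic with smooth coefficients. For each $h\in\tilde C^\alpha(\overline Q_\tau)$ with $h(\cdot,0)=0$, there is a unique $w\in\tilde C^{2,\alpha}(\overline Q_\tau)$ with $Lw=h$ and $w=0$ on $\partial_pQ_\tau$.
\item[(S2)] Let $u\in\tilde C^{2,\alpha}(\overline\Omega\times[t_1,t_2])$ be a uniformly convex solution of the equation in~\eqref{eq}, with smooth right-hand side and smooth lateral data. Then $u$ is smooth on $\overline\Omega\times(t_1,t_2]$. For $t\ge t_1+\delta$, each derivative is bounded in terms of $\delta$, the data, and the $\tilde C^{2,\alpha}$ norm and convexity constant of $u$.
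\end{itemize}
Statement (S2) is the usual bootstrap: apply the local Schauder estimates to difference quotients, and recover the normal derivatives at the boundary from the equation.

\begin{lem}\label{short}
Under $(\mathcal P2)$ and the compatibility conditions, problem~\eqref{eq} has a uniformly convex solution in $C^\infty(\overline Q_\epsilon)$ for some $\epsilon>0$.
\end{lem}

\begin{proof}
Extend $\phi$ smoothly to negative times. Apply Borel's construction to the coefficients $u^{(k)}-\partial_t^k\phi(\cdot,0)$, which vanish on $\partial\Omega$, and add $\phi$. For small $\tau$ we obtain a smooth, uniformly convex function $\bar u$ on $\overline\Omega\times[-\tau,\tau]$ such that $\bar u=\phi$ on $\partial_pQ_\tau$ and
$$g:=-\bar u_t+\det D^2\bar u-\psi$$
vanishes to infinite order at $t=0$.

Consider the smooth map $\Phi(w)=-(\bar u+w)_t+\det D^2(\bar u+w)-\psi$ from
$$\{w\in\tilde C^{2,1/2}(\overline Q_\tau):\ w|_{\partial_pQ_\tau}=0,\ w_t(\cdot,0)=0\}
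\quad\text{to}\quad\{h\in\tilde C^{1/2}(\overline Q_\tau):\ h(\cdot,0)=0\}.$$
We have $\Phi(0)=g$, and $\Phi'(0)$ is invertible by (S1). The functions $g_\epsilon(x,t)=g(x,(t-\epsilon)^+)$ tend to $g$ in $\tilde C^{1/2}$ as $\epsilon\to0$. By the inverse function theorem, for small $\epsilon$ there is a small $w$ with $\Phi(w)=g_\epsilon$. Then $u=\bar u+w$ is a uniformly convex solution on $\overline Q_\epsilon$.

Extend $u$ by $\bar u$ for $t<0$. The extension lies in $\tilde C^{2,1/2}$, and its right-hand side is smooth because $g$ is flat at $t=0$. By (S2), $u$ is smooth up to $t=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{exist}}
The difference $w$ of two convex solutions vanishes on the parabolic boundary and satisfies $-w_t+b^{ij}w_{ij}=0$, where $(b^{ij})\ge0$ is an average of cofactor matrices. Hence $w=0$, which proves uniqueness.

Let $T^*$ be the supremum of those $\tau\le T$ for which there is a smooth convex solution on $\overline Q_\tau$. By Lemma~\ref{short}, $T^*>0$. Theorems~\ref{main} and~\ref{c2} hold on $\overline Q_\tau$ uniformly for $\tau<T^*$. By (S2), the solution therefore extends smoothly to $t=T^*$ and is uniformly convex there.

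Suppose that $T^*<T$. The initial value $u(\cdot,T^*)$ is compatible with $\phi$ and $\psi$ to all orders, because it comes from a smooth solution. Lemma~\ref{short} then continues $u$ beyond $T^*$. The two pieces join smoothly, since the equation determines their Taylor series in $t$ at $T^*$. This contradicts the definition of $T^*$, so $T^*=T$. \qed

\subsection{The role of condition $(\mathcal P3)$}
Examples in~\cite[Section 3.2]{ZZ} show that $(\mathcal P3)$ cannot simply be dropped from Theorem~\ref{exist}. The only obstruction is degeneration of the determinant.

\begin{prop}\label{general-psi}
Theorems~\ref{main} and~\ref{c2} remain true if $(\mathcal P1)$ and $(\mathcal P3)$ are replaced by the assumption that $\det D^2u\ge c_0>0$ in $\overline Q_T$.
\end{prop}

\begin{proof}
These conditions were used only for the bound $f\ge c$ and for the sign of $\psi_{ii}$ in~\eqref{identity}. The basis in~\eqref{identity} satisfies $\sum_i|e_i|^2=\tr(D^2u)^{-1}=\cA/f$. So for arbitrary $\psi$ we have $\cL\log(u_{\xi\xi}/f)\ge-C\cA$, and Lemma~\ref{barrier} bounds $u_{\xi\xi}/f$ as before.
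\end{proof}

\section{Step 3 from the weak Harnack inequality}\label{s4}

Here we deduce Theorem~\ref{main} from Theorem~\ref{c2} again, without Theorems~\ref{KS} and~\ref{Saf}. The arguments are the classical ones of Evans~\cite{E} and Krylov~\cite{K1,K2}; Krylov's boundary argument is also the one used in~\cite{ZZ}. They need concavity only in order to produce subsolutions, and Lemma~\ref{key} supplies these.

In this section, H\"older continuity refers to the Euclidean distance in $\mathbb R^{n+1}$, with controlled exponent and norm. Passing to the parabolic distance changes only the exponent. For $P=(x,t)$ put
$$Q(P,R)=B_R(x)\times(t-R^2,t],\qquad Q^-(P,R)=B_R(x)\times(t-5R^2,t-4R^2].$$
Since $\cL$ is uniformly parabolic, the weak Harnack inequality~\cite{KS},~\cite[Theorem 7.37]{L} gives a controlled $p>0$ with the following property. If $z\in W^{2,1}_\infty(Q(P,4R))$, $z\ge0$ and $\cL z\le C$, then
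\begin{equation}\label{WH}
\Big(R^{-n-2}\int_{Q^-(P,R)}z^p\Big)^{1/p}\le C\Big(\inf_{Q(P,R)}z+R^2\Big).
\end{equation}
We also use the elementary iteration lemma~\cite[Lemma 8.23]{GT}. If $\omega\ge0$ is nondecreasing, $\theta\in(0,1)$, and $\omega(\theta R)\le(1-c)\omega(R)+CR$ for $R\le R_0$, then $\omega(R)\le C(R/R_0)^\beta(\omega(R_0)+R_0)$ for some $\beta>0$.

\begin{lem}\label{krylov}
The functions $f$ and $D^2u$ are H\"older continuous on $\partial_pQ_T$.
\end{lem}

\begin{proof}
Only $D^2u$ on $S_T$ needs an argument. Let $w$ be either $u-\phi$ or $X\cdot D(u-\phi)$, with $X$ as in~\eqref{field}. Then $|\cL w|\le C$ and $|w|\le C|r|$. For $t<0$, extend $w$ by zero and $a^{ij}$ by $a^{ij}(x,0)$. The jump of $w_t$ at $t=0$ is harmless, since the maximum principle uses only left time derivatives.

Fix $(x_0,t_0)\in S_T$ and put $D_R=Q((x_0,t_0),R)\cap(\Omega\times\mathbb R)$. We claim that, for $R\le c$,
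\begin{equation}\label{decay}
\osc_{D_{R/4}}\frac{w}{|r|}\le(1-c)\osc_{D_{9R}}\frac{w}{|r|}+CR.
\end{equation}
For $y\in\overline\Omega\cap B_{R/4}(x_0)$, let $B_{4R}(y^*)\subset\Omega$ be the ball tangent to $\partial\Omega$ at the boundary point nearest to $y$. For small $R$ we have $|y^*-x_0^*|\le3R/4$. Thus every $Q^-((y^*,t_0),R)$ contains the set
$$E=B_{R/4}(x_0^*)\times(t_0-5R^2,t_0-4R^2].$$
Let $m$ and $M$ be the infimum and supremum of $w/|r|$ on $D_{9R}$. The functions $w-m|r|$ and $M|r|-w$ are nonnegative there, and their sum is at least $c(M-m)R$ on $E$. So one of them, say $z$, is at least $c(M-m)R$ on half of $E$. Since $|\cL z|\le C$, inequality~\eqref{WH} gives, for every such $y$,
$$z\ge\kappa R\quad\text{in }Q((y^*,t_0),R),\qquad\text{where }\kappa=c(M-m)-CR.$$

Now let $(y,s)\in D_{R/4}$ and consider Hopf's barrier
$$\zeta=e^{-Nh}-e^{-16N},\qquad h=\frac{|x-y^*|^2+20(s-t)}{R^2},$$
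in the region $G=\{t\le s,\ |x-y^*|>R,\ h<16\}$. In $G$ we have $t>t_0-R^2$ and $0\le\zeta\le1$. For a large fixed $N$,
$$\cL\zeta=e^{-Nh}\big(N^2a^{ij}h_ih_j-N\cL h\big)\ge cR^{-2}.$$
If $\kappa\ge C'R$ with $C'$ large, the maximum principle gives $z\ge\kappa R\zeta$ in $G$, and hence $z(y,s)\ge c\kappa|r(y)|$. If $\kappa<C'R$, we use only $z\ge0$. In both cases $z/|r|\ge c(M-m)-CR$ on $D_{R/4}$, which proves~\eqref{decay}.

By iteration, $Dw$ is H\"older continuous on $S_T$. The first choice of $w$ shows this for $Du$, and the second then shows it for $D^2u\,X$. Locally, $n-1$ such fields $X$ span the tangent space. The one remaining entry of $D^2u$ is given by $\det D^2u=f$, as in part (c) of the proof of Theorem~\ref{bdry}.
\end{proof}

\begin{thm}
The pair $V=(f,D^2u)$ is H\"older continuous on $\overline Q_T$.
\end{thm}

\begin{proof}
Let $g_1,\dots,g_N$ be the functions $f$, $-f$ and $\log(u_{\xi\xi}/f)$, where $\xi$ runs through a finite $\eta$-net of the unit sphere. They are Lipschitz functions of $V$, and $\cL g_k\ge-C$ by~\eqref{lin} and Lemma~\ref{key}. For a suitable $\eta$,
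\begin{equation}\label{onesided}
|V(P)-V(P')|\le C\max_k\big(g_k(P)-g_k(P')\big)\quad\text{for all }P,P'\in\overline Q_T.
\end{equation}
To see this, call the maximum $\delta$ and put $H=D^2u(P)-D^2u(P')$. Then $|f(P)-f(P')|\le\delta$, and $H_{\xi\xi}\le C\delta$ on the net. Hence $H\le(C\delta+2\eta\|H\|)I$. Also $f(P)-f(P')=\tr(bH)$ for some matrix $b$ with $cI\le b\le CI$. Together these give $\|H\|\le C(\delta+\eta\|H\|)$ with $C$ independent of $\eta$, and we take $\eta=1/(2C)$.

\smallskip
\emph{(a) Interior estimate.}
Let $Q(P_0,4R)\subset Q_T$ and $\omega(R)=\sum_k\osc_{Q(P_0,R)}g_k$. Apply~\eqref{WH} to $z_k=\sup_{Q(P_0,4R)}g_k-g_k$, and add the $p$-th powers. We find a point $P'\in Q^-(P_0,R)$ such that
$$z_k(P')\le C\big(\omega(4R)-\omega(R)+R^2\big)\quad\text{for all }k.$$
For $P\in Q(P_0,4R)$ we have $g_k(P)-g_k(P')\le z_k(P')$. So~\eqref{onesided} gives $\omega(4R)\le C(\omega(4R)-\omega(R)+R^2)$, that is, $\omega(R)\le(1-c)\omega(4R)+CR^2$. By iteration,
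\begin{equation}\label{int}
\osc_{Q(P_0,R)}V\le C(R/d)^\beta\quad\text{if }R\le d\text{ and }Q(P_0,d)\subset Q_T.
\end{equation}

\emph{(b) Boundary estimate.}
Fix $P'\in\partial_pQ_T$ and $\epsilon\in(0,1]$. By Lemma~\ref{krylov}, after decreasing $\beta$ if necessary, the function $w(P)=g_k(P)-g_k(P')-C\epsilon^{-2}|P-P'|^2$ is at most $C\epsilon^\beta$ on $\partial_pQ_T$. It satisfies $\cL w\ge-C\epsilon^{-2}$. The barriers $|r|$ and $t$ give
$$w(P)\le C\epsilon^\beta+C\epsilon^{-2}\min\{|r(x)|,t\}\le C\epsilon^\beta+C\epsilon^{-2}|P-P'|.$$
For $0<|P-P'|\le1$ take $\epsilon=|P-P'|^{1/3}$. Then~\eqref{onesided} and the boundedness of $V$ yield
\begin{equation}\label{bd}
|V(P)-V(P')|\le C|P-P'|^{\beta/3}\quad\text{for }P\in\overline Q_T,\ P'\in\partial_pQ_T.
\end{equation}

Finally, let $|P_0-P_1|=\ell<1$, with $P_0$ the later point. If $Q(P_0,\ell^{1/4})\subset Q_T$, apply~\eqref{int} with $R=\ell^{1/2}$. Otherwise both points lie within $2\ell^{1/4}$ of some $P'\in\partial_pQ_T$, and we apply~\eqref{bd}. In either case $|V(P_0)-V(P_1)|\le C\ell^{\beta/12}$.
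\end{proof}

Since $u_t=f-\psi$, this proves Theorem~\ref{main} once more.

\end{document}
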